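\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mdframed,enumitem,hyperref}
\usepackage[margin=27mm]{geometry}
\setlist{noitemsep,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcounter{pt}
\newcommand{\pt}[1]{\par\medskip\noindent\refstepcounter{pt}\textbf{\S\thept.~#1}\ }
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\PNP}{\mathit{PNP}^{X\lr Y}}

\title{From patterned non-determinism to partition arguments\\ in deterministic communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a total Boolean function of three arguments has an efficient deterministic ``number in hand'' protocol whenever it has one after any two of the players are merged. If the two-party complexities are at most $k$, then the three-party complexity is $O(k^7)$. Gavinsky proved such a statement for the case when the third player only listens. The unrestricted case was a question of Draisma, Kushilevitz and Weinreb.

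For $p$ players our bound is $p^{O(\log p)}\cdot k^{3\lceil\log p\rceil+1}$. Hence, for every fixed $p$, partition arguments are polynomially tight, and the $p$-party log-rank conjecture is \emph{equivalent} to the two-party one. Some polynomial loss is necessary: three players may need $\Omega(k^2/\log k)$ bits.

We also find the right exponent in Gavinsky's theorems on exhaustive witness-searching and on the listening player. The bound $O(k^6\ell)$ is replaced by $O(k\ell(k+\ell))$, and the resulting cubic simulation of patterned non-determinism is optimal up to poly-logarithmic factors.
\end{abstract}

\section{Introduction}

Let $g(x,y,z)$ be a total Boolean function whose arguments are held by Alice, Bob and Charlie, and let $D(g)$ be its deterministic communication complexity. Merging two of the players can only make $g$ easier, so each of the three resulting two-party complexities is a lower bound on $D(g)$. Such a bound is called a \emph{partition argument}. Draisma, Kushilevitz and Weinreb~\cite{DKW} asked whether the best partition argument is always polynomially close to $D(g)$, for three or any other constant number of players.

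Gavinsky~\cite{Gav} answered a restricted form of this question by means of a two-party theorem. Suppose that $f_1(x,y),\dots,f_m(x,y)$ have $k$-bit protocols and that the vector $F=(f_1,\dots,f_m)$ takes at most $2^\ell$ values, called \emph{patterns}. His \emph{exhaustive search} protocol computes $F$ at cost $O(k^6\ell)$.\footnote{We read this bound as applying to $\ell\le k$. Some restriction is needed, since for $k=2$ the cost can be $\Omega(\ell^2)$; see Section~\ref{ss:tight}.}
Apply it to the functions $g(\cdot,\cdot,z)$. It shows that $g$ is easy for three players if these functions are easy for Alice and Bob and, in addition, a \emph{single short message} from the holder of $(x,y)$ lets Charlie answer. The case of unrestricted interaction was left open there.

First, we reduce the cost of exhaustive search to
\[ O\bigl(k\ell(k+\ell)\bigr) \]
(Theorem~\ref{t:search}). For $\ell=k$ this lowers the exponent from $7$ to $3$, which is optimal (Proposition~\ref{p:tight}).

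Our main result removes the assumption of a single message. If the functions $g(\cdot,\cdot,z)$ have $k$-bit protocols, and the holder of $(x,y)$ can compute $g$ with Charlie by an \emph{arbitrary} $k$-bit protocol, then
\[ D(g)\in O(k^7). \]
Here the number of patterns can be doubly exponential in $k$, so Alice and Bob cannot afford to find their pattern, and a different argument is needed. It works for any number $p$ of players (Theorem~\ref{t:main}). If every bipartition of the players gives complexity at most $k$, then
\[ D(g)\le p^{O(\log p)}\cdot k^{3\lceil\log p\rceil+1}. \]
This answers the question of~\cite{DKW} positively for every constant $p$. It also shows that the log-rank conjectures for matrices and for tensors are equivalent, which was another question of~\cite{DKW}.

Finally, we construct a three-party function whose partitions have complexity $O(k)$, while $D(g)\in\Omega(k^2/\log k)$ (Theorem~\ref{t:gap}). So the optimal exponent for three players lies between $2$ and $7$. We do not determine it.

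\subsection*{Related work}

It was shown in~\cite{DKW} that partition arguments can be exponentially weak for randomised and non-deterministic protocols, and for deterministic protocols that solve relations. For deterministic protocols and total functions, polynomial tightness was derived there \emph{from the multi-party log-rank conjecture}. That conjecture was recently reformulated by Hambardzumyan, Lovett and Shirley~\cite{HLS}. We know of no earlier unconditional polynomial bound for unrestricted interaction.

If at most $s$ of the functions $f_i$ accept any one input, then their disjunction has complexity $O(s(k+\log m)^2)$, by Grolmusz and Tardos~\cite{GT}. Grossman, Grossman, Naor and Shulman~\cite{GGNS} compute all of $F$ in this case at cost $O(s(k+\log(1+m/s))^2)$. Theorem~\ref{t:search}, like that of~\cite{Gav}, limits only the number of patterns and not their size. The techniques that we borrow are credited where they are used.

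\section{Preliminaries and definitions}

All input sets and alphabets are finite, $[n]=\{1,\dots,n\}$, $\log$ is binary and ranks are real. For a distribution $\mu$ we write $\mu(g)$ for the expectation of $g$, and $\mu|S$ for $\mu$ conditioned on $S$. Total variation distance is denoted by $\Delta$. A \emph{channel} $M$ is a randomised map, and $M(\mu)$ is its output distribution on input drawn from $\mu$.

We need H\"older's inequality with an error term.

\begin{claim}\label{c:holder}
Let $P_1,\dots,P_n$ be distributions on the same set, and let $\theta_1,\dots,\theta_n>0$ sum to $1$. Then for all $a\ne b$,
\[ \sum_\sigma\prod_j P_j(\sigma)^{\theta_j}\le 1-\min\{\theta_a,\theta_b\}\cdot\Delta(P_a,P_b)^2 . \]
\end{claim}

\begin{proof}
Put $\theta=\min\{\theta_a,\theta_b\}$ and treat $\sqrt{P_aP_b}$ as a separate factor of weight $2\theta$. By the weighted AM--GM inequality the sum is at most
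\[ 1-2\theta+2\theta\sum_\sigma\sqrt{P_a(\sigma)P_b(\sigma)}=1-\theta\sum_\sigma\Bigl(\sqrt{P_a(\sigma)}-\sqrt{P_b(\sigma)}\Bigr)^2 . \]
The last sum is at least $\Delta(P_a,P_b)^2$ by Cauchy--Schwarz.
\end{proof}

\subsection{Communication complexity}

Let $g$ be a total function on $X=X_1\times\dots\times X_p$. Player $i$ holds $x_i$, all messages are broadcast, and the transcript must determine the answer. The least worst-case cost of such a deterministic protocol is $D(g)$. A \emph{box} is a product $Y_1\times\dots\times Y_p\subseteq X$, called a rectangle when $p=2$. The leaves of a $k$-bit protocol partition $X$ into at most $2^k$ boxes on which $g$ is constant.

For $A\subseteq[p]$ put $X_A=\prod_{i\in A}X_i$. An \emph{$A$-slice} of $g$ is a function $g(\cdot,y)$ on $X_A$, where $y\in X_{[p]\setminus A}$.

\begin{definition}[Hierarchies]
A \emph{hierarchy of height $h$} is a binary tree of depth at most $h$ whose nodes are subsets of $[p]$. The root is $[p]$, the leaves are the singletons, and every inner node is the disjoint union of its two children. In particular, $p\le2^h$.

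For an integer $k\ge1$, we say that $g:X\to\{0,1\}$ is \emph{$k$-easy} along the hierarchy if, for every inner node $A$ with children $I$ and $J$, every $A$-slice has a $k$-bit two-party protocol between the holders of $x_I$ and $x_J$.
\end{definition}

\section{Patterned non-determinism}

\begin{definition}[\cite{Gav}]
The \emph{patterns} of $f_1,\dots,f_m:X_1\times X_2\to\{0,1\}$ are the values taken by $F=(f_1,\dots,f_m)$. We write $\PNP(f)\le k$ if $f=\bigvee_if_i$ for a family with at most $2^k$ patterns in which $D(f_i)\le k$ for all $i$.
\end{definition}

\subsection{Exhaustive search at cubic cost}

\begin{theorem}\label{t:search}
Let $k,\ell\ge1$ be integers. If $D(f_i)\le k$ for all $i$ and there are at most $2^\ell$ patterns, then $D(F)\in O(k\ell(k+\ell))$.
\end{theorem}

The proof uses recursive teaching sets (see~\cite{DFSZ}) to build a decision list of rectangles (cf.~\cite{IW}). It then runs the rank-halving protocol of Lov\'asz and Saks~\cite{LS} along that list.

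\begin{proof}
Choose fewer than $2^\ell$ indices that together distinguish all patterns, and let $M=\sum2^if_i$, summed over those indices. Then $M(x,y)$ and $F(x,y)$ determine each other, and $\rk M\le2^{k+\ell}$. For a rectangle $S$, let $\rk S$ be the rank of $M$ on $S$.

Every non-empty set of patterns has a member that is singled out in this set by at most $\ell$ coordinates. To find it, repeatedly pick a coordinate on which the remaining patterns disagree, and keep the smaller class. So the patterns can be ordered in such a way that each is separated from all later ones by at most $\ell$ coordinates. The inputs that agree with a pattern on its coordinates form a union of at most $2^{k\ell}$ rectangles. Label these rectangles by the pattern, and list them in the order of the patterns. The list has length $N\le2^{\ell+k\ell}$, and the first rectangle that contains $(x,y)$ is labelled by $F(x,y)$.

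The players run the following protocol.

\begin{mdframed}
\begin{enumerate}
\item Let $S=X_1\times X_2$.
\item If $\rk S\le1$, then Alice announces $M(x,y_0)$ for a fixed column $y_0$ that spans the columns of $M$ on $S$, Bob announces $F(x,y)$, and they \textbf{halt}.
\item Let $A_1\times B_1=S$. Without communication, for $j=1,2,\dots$ while $A_j\times B_j\ne\emptyset$:
\begin{itemize}
\item let $A'\times B'$ be the intersection of $A_j\times B_j$ with the first listed rectangle that meets it;
\item let $S_j$ be whichever of $A'\times B_j$ and $A_j\times B'$ has the smaller rank;
\item obtain $A_{j+1}\times B_{j+1}$ by deleting, respectively, the rows $A'$ or the columns $B'$.
\end{itemize}
\item Each player announces when his or her input was deleted, if ever. For the earlier time $j$, replace $S$ by $S_j$ and go to Step~2.
\end{enumerate}
\end{mdframed}

\pt{The answer is correct.}
Step~3 deletes all rows or all columns, so the time $j$ in Step~4 exists, and $(x,y)\in S_j$. In Step~2 the value $M(x,y_0)$ and $y$ determine $M(x,y)$.

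\pt{There are $O(k+\ell)$ iterations.}
The function $F$ is constant on $A'\times B'$. By the Frobenius rank inequality,
\[ \rk(A'\times B_j)+\rk(A_j\times B')\le\rk(A_j\times B_j)+\rk(A'\times B')\le\rk S+1 . \]
Hence $\rk S_j-1\le(\rk S-1)/2$.

\pt{An iteration costs $O(k\ell)$ bits.}
Step~3 uses each listed rectangle at most once, so the announced times are at most $N$. Step~2 costs $O(\ell)$ bits.
\end{proof}

In the notation of~\cite{Gav}, the model $[(X,Z)\lr(Y,Z)]$ gives $z$ to both Alice and Bob. In $[(X,Y)\to Z]$ the holder of $(x,y)$ sends one message to Charlie, who answers. In $[(X\lr Y)\to Z]$ Charlie answers after listening to Alice and Bob.

\begin{corollary}\label{c:listen}
For every total Boolean $f$ we have $D(f)\in O(\PNP(f)^3)$. If $g$ has $[(X,Z)\lr(Y,Z)]$-complexity at most $k$ and $[(X,Y)\to Z]$-complexity at most $\ell$, where $k,\ell\ge1$, then its $[(X\lr Y)\to Z]$-complexity is $O(k\ell(k+\ell))$.
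\end{corollary}

\begin{proof}
The first statement is the case $\ell=k$. For the second, take $f_z=g(\cdot,\cdot,z)$. The one-way message determines the pattern, so there are at most $2^\ell$ patterns. Charlie reads his answer from $F(x,y)$.
\end{proof}

\subsection{The exponent is optimal}\label{ss:tight}

For $k=2$ the bound $O(\ell^2)$ is tight, because the clique vs.\ independent set problem on $m$ vertices has at most $m+1$ patterns and can require $\Omega(\log^2m)$ bits~\cite{Pab}. For large $k$ we take several copies of the pointer function of G\"o\"os, Pitassi and Watson~\cite{GPW}, who also remarked that the bound of~\cite{GT} is tight.

\begin{fact}[\cite{RM,GPW}]\label{f:lift}
For every $n$ there is a two-party Boolean gadget $G$ with $D(G)\in O(\log n)$ such that $D(\varphi\circ G^n)\in\Omega(d\log n)$ for every $\varphi:\{0,1\}^n\to\{0,1\}$ of decision tree complexity $d$.
\end{fact}

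\begin{proposition}\label{p:tight}
For all $q\ge2$ and $1\le s\le q$ there is a family as in Theorem~\ref{t:search}, with $k\in O(q\log^2q)$ and $\ell\in O(s\log q)$, such that $D(\bigvee_if_i)\in\Omega(sq^2\log q)$.
\end{proposition}

Taking $s=q$, and $g(x,y,i)=f_i(x,y)$, we see that the cubic bounds in Theorem~\ref{t:search} and Corollary~\ref{c:listen} are tight up to poly-logarithmic factors.

\begin{proof}
Take $s$ tables of size $q\times q$. Each entry holds a bit and a pointer, which is null or addresses an entry of the same table. Call a column \emph{marked} if all its bits are $1$, exactly one of its pointers is non-null, and following the pointers from there for $q-1$ steps visits a $0$ in every other column of the table. This can be tested by reading fewer than $2q$ entries. A table has at most one marked column, so the $sq$ tests have at most $(q+1)^s$ patterns.

Deciding whether a marked column exists requires reading all $sq^2$ entries. Indeed, let an adversary answer $(1,\text{null})$, except at the last unread entry of a column. There the answer is $0$ with a pointer to the previous $0$ of that table, if there is one. Suppose that a single entry is left unread. Filling it with $0$ leaves no column marked, while filling it with $1$ and a pointer to the latest $0$ of its table marks its column.

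Encode each entry by $O(\log q)$ bits and compose the tests with the gadget of Fact~\ref{f:lift}.
\end{proof}

\section{Multi-party communication with unrestricted interaction}

\begin{theorem}\label{t:main}
If $g:X_1\times\dots\times X_p\to\{0,1\}$ is $k$-easy along a hierarchy of height $h$, then
\[ D(g)\le2^{O(h^2)}\cdot k^{3h+1}. \]
\end{theorem}

\begin{corollary}\label{c:main}
Let $g$ be a total Boolean function of $p$ arguments, and let $k\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $p=3$ and $g$ has complexity at most $k$ in $[(X,Z)\lr(Y,Z)]$ and in the interactive model $[(X,Y)\lr Z]$, then $D(g)\in O(k^7)$.
\item If every bipartition of the players gives complexity at most $k$, then $D(g)\le p^{O(\log p)}k^{3\lceil\log p\rceil+1}$.
\item If every two players are separated by some bipartition that gives complexity at most $k$, then $D(g)\le2^{O(p^2)}k^{3p-2}$.
\item For every fixed $p\ge2$, the conjecture that $D(g)$ is always poly-logarithmic in the tensor rank of $g$ is equivalent to the two-party log-rank conjecture.
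\end{enumerate}
\end{corollary}

\begin{proof}
For (i), split $\{1,2,3\}$ into $\{1,2\}$ and $\{3\}$. For (ii) and (iii), note that a protocol for the bipartition $(S,[p]\setminus S)$ computes every $A$-slice between $A\cap S$ and $A\setminus S$. In (ii) use a balanced hierarchy. In (iii) split each node along an easy bipartition that separates two of its members, which gives height $p-1$.

In (iv), the matrix of a bipartition has rank at most the tensor rank of $g$, so the two-party conjecture and (ii) imply the $p$-party conjecture. For the converse, add dummy players.
\end{proof}

Theorem~\ref{t:main} is trivial for $h=1$. Until the end of Section~\ref{ss:protocol} we fix $g$ and the hierarchy, and assume $h\ge2$.

The proof has three parts. Section~\ref{ss:mix} shows that if $g$ tells a mixture of product distributions from a product distribution, then \emph{one player alone} has a short message that is sensitive to the choice of the component. Section~\ref{ss:cells} builds such mixtures from the two-party protocols, and conditions on these messages until $g$ is almost constant. Section~\ref{ss:protocol} uses low rank to turn this into an exact protocol.

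\subsection{Mixtures of product distributions}\label{ss:mix}

Put
\[ \eps=4^{-h-2},\qquad R=2k/\eps^2,\qquad t=R^h. \]

\begin{lemma}\label{l:mix}
Let $\mu=\bigotimes_i\mu_i$ and $\mu^w=\bigotimes_i\mu_i^w$, for $w\in W$, be product distributions on $X$. Let $\pi$ be a distribution on $W$ such that
\[ \Bigl|\E_{w\sim\pi}\mu^w(g)-\mu(g)\Bigr|\ge\tfrac14 . \]
Then there are a player $i$ and a channel $M$ on $X_i$ with at most $2|W|^t$ outputs such that
\[ \E_{w\sim\pi}\Delta\bigl(M(\mu_i^w),M(\mu_i)\bigr)\ge\eps . \]
\end{lemma}

If there is no such channel, then a single input of a player can imitate $t$ independent components at once. The function $g$ would then detect one common element in $p$ long random lists. For two lists this is ruled out by the next claim, an information argument of the kind used for set disjointness~\cite{Raz,BJKS}.

\begin{claim}\label{c:hide}
Let $Q[u]$ and $Q'[u]$ be distributions indexed by $u\in W^n$ that do not depend on the order of the entries of $u$. Let $f$ be a Boolean function with a $k$-bit two-party protocol, and let $sR\le n$. Then
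\[ \Bigl|\E_{u,v\sim\pi^n}(Q[u]\otimes Q'[v])(f)-\E_{c\sim\pi^s}\ \E_{u,v\sim\pi^{n-s}}(Q[c,u]\otimes Q'[c,v])(f)\Bigr|\le\eps . \]
\end{claim}

\begin{proof}
Fix a leaf $S\times S'$ of the protocol. Let $P$ and $P^*$ be its probabilities in the first and the second experiment, and suppose $P>0$. Put $\alpha(u)=Q[u](S)$ and $\alpha'(v)=Q'[v](S')$, so that $P=\E\alpha\cdot\E\alpha'$.

The function $\alpha/\E\alpha$ is a density with respect to $\pi^n$ and is bounded by $1/P$, so its relative entropy is at most $\ln(1/P)$. Let $\psi$ be its marginal density on the first $s$ coordinates. Relative entropy with respect to a product measure is superadditive, and there are $R$ disjoint blocks of $s$ coordinates, all with marginal $\psi$. So $\psi$ has relative entropy at most $\ln(1/P)/R$, and by Pinsker's inequality
\[ \E(1-\psi)_+\le\sqrt{\ln(1/P)/(2R)} . \]
The same holds for the density $\psi'$ obtained from $\alpha'$. Since $\psi\psi'\ge1-(1-\psi)_+-(1-\psi')_+$,
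\[ P^*=P\cdot\E_{c\sim\pi^s}\psi(c)\psi'(c)\ge P\Bigl(1-\sqrt{2\ln(1/P)/R}\Bigr). \]
Sum over the at most $2^k$ leaves. By Jensen's inequality, the distance between the two distributions of the leaf is $\sum(P-P^*)_+\le\sqrt{2k/R}=\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mix}]
We may assume that $\pi$ has full support. Suppose that the required channel does not exist, and put $\bar\mu_i=\E_w\mu_i^w$. Considering the channels that test membership in a subset of $X_i$, we get $\Delta(\bar\mu_i,\mu_i)\le\eps$. So every channel $M$ on $X_i$ with at most $2|W|^t$ outputs satisfies
\begin{equation}\label{e:quiet}
\E_w\Delta\bigl(M(\mu_i^w),M(\bar\mu_i)\bigr)\le2\eps .
\end{equation}

\pt{One input imitates $t$ components.}
We construct distributions $Q_i[a]$ on $X_i$, indexed by sequences $a$ over $W$ of length $|a|\le t$. They do not depend on the order of $a$, and they satisfy
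\begin{gather}
\E_{c\sim\pi^s}Q_i[a,c]=Q_i[a]\qquad\text{whenever }|a|+s\le t,\label{e:cons}\\
Q_i[\emptyset]=\bar\mu_i,\qquad\E_{w\sim\pi}\Delta(Q_i[w],\mu_i^w)\le2\eps .\label{e:imit}
\end{gather}

Let $P$ be the law of $(w,x)$ for $w\sim\pi$ and $x\sim\mu_i^w$. Draw $x\sim\bar\mu_i$, and then draw $w_1,\dots,w_t$ independently from $P(\cdot\mid x)$. Each pair $(w_j,x)$ has law $P$. Apply~\eqref{e:quiet} to the channel $x\mapsto w_{<j}$. It says that the law of $(w_{<j},w_j)$ is $2\eps$-close to the product of its marginals. Equivalently, the law of $w_j$ given $w_{<j}$ is on average $2\eps$-close to $\pi$.

Using an optimal coupling of these two laws, draw $a_j$ from $(w_{<j},w_j)$ with fresh randomness, so that $a_j$ has law $\pi$ given $w_{<j}$ and $\Pr[a_j\ne w_j]\le2\eps$. Given $w_{<j}$, the variables $a_{<j}$ are independent of $(w_j,a_j)$. Hence $(a_1,\dots,a_t)$ has law $\pi^t$. Moreover, the law of each $(a_j,x)$ is $2\eps$-close to $P$.

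Permute $a_1,\dots,a_t$ uniformly at random, and let $Q_i[a]$ be the law of $x$ given that the permuted sequence begins with $a$. The symmetry, \eqref{e:cons} and~\eqref{e:imit} follow.

\pt{Slices do not notice shared components.}
For a node $A$ put $Q_A[a]=\bigotimes_{i\in A}Q_i[a]$. For distributions $\sigma,\sigma'$ on $X_A$, let $\|\sigma-\sigma'\|_A$ be the maximum of $|\sigma(f)-\sigma'(f)|$ over the $A$-slices $f$. If $A$ has children $I$ and $J$, then fixing $x_J$ in an $A$-slice gives an $I$-slice. Therefore
\begin{equation}\label{e:slice}
\|\sigma\otimes\tau-\sigma'\otimes\tau\|_A\le\|\sigma-\sigma'\|_I
\end{equation}
for all distributions $\sigma,\sigma'$ on $X_I$ and $\tau$ on $X_J$, and likewise with $I$ and $J$ exchanged.

We claim that if $A$ has depth $d$ and $|a|+s\le R^d$, then
\begin{equation}\label{e:ind}
\Bigl\|\E_{c\sim\pi^s}Q_A[a,c]-Q_A[a]\Bigr\|_A\le e_d,\qquad\text{where }e_d=\frac{4^{h-d}-1}3\,\eps .
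\end{equation}
For a leaf the left-hand side is $0$ by~\eqref{e:cons}. Let $A$ have children $I$ and $J$ for which the claim holds. Put $n=R^{d+1}-|a|$, so that $n\ge sR$ and $|a|+n\le t$. Consider the distributions
\begin{align*}
H_0&=Q_I[a]\otimes Q_J[a],\\
H_1&=\E_{u,v\sim\pi^n}Q_I[a,u]\otimes Q_J[a,v],\\
H_2&=\E_{c\sim\pi^s}\ \E_{u,v\sim\pi^{n-s}}Q_I[a,c,u]\otimes Q_J[a,c,v],\\
H_3&=\E_{c\sim\pi^s}Q_I[a,c]\otimes Q_J[a,c].
\end{align*}
The claim for $I$ and $J$, together with~\eqref{e:slice}, gives $\|H_0-H_1\|_A\le2e_{d+1}$. The same argument for each fixed $c$, with $(a,c)$ in place of $a$, gives $\|H_2-H_3\|_A\le2e_{d+1}$. Claim~\ref{c:hide}, applied to each $A$-slice, gives $\|H_1-H_2\|_A\le\eps$. As $4e_{d+1}+\eps=e_d$, this proves~\eqref{e:ind}.

\pt{The contradiction.}
At the root take $a=\emptyset$ and $s=1$ in~\eqref{e:ind}. By~\eqref{e:imit}, $Q_{[p]}[w]$ is on average $2p\eps$-close to $\mu^w$, and $Q_{[p]}[\emptyset]$ is $p\eps$-close to $\mu$. Since $p\le2^h$,
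\[ \Bigl|\E_w\mu^w(g)-\mu(g)\Bigr|\le3p\eps+\tfrac13\,4^h\eps<\tfrac14 .\qedhere \]
\end{proof}

\subsection{Making the function almost constant}\label{ss:cells}

Put $r=2^{kh}$ and $\eta=(2r)^{-p}$.

\begin{lemma}\label{l:cells}
There is $T\le2^{O(h^2)}k^{3h}$ with the following property. For every product distribution $\nu$ on $X$ there are a product distribution $\mu$ and a value $b\in\{0,1\}$ such that $\mu(g=b)<\eta$ and $\mu_i\le2^T\nu_i$ pointwise for all $i$.
\end{lemma}

We condition on informative messages for as long as they exist, in the spirit of correlation rounding~\cite{BRS}. The difficulty is that the leaves of the given protocols are products over \emph{groups} of players, while Lemma~\ref{l:mix} needs products over individuals. We therefore surround each leaf by a chain of sets with increasingly fine product structure, and track the whole chain by one potential.

\begin{proof}
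Let $\mathcal P_d$ be the partition of $[p]$ formed by the nodes of depth $d$ and the leaves of smaller depth. A \emph{$d$-box} is a set $\prod_{A\in\mathcal P_d}S_A$ with $S_A\subseteq X_A$. Every $(d+1)$-box is a $d$-box, and the $h$-boxes are the ordinary boxes.

A \emph{cell} of colour $b$ is a chain $C=(C^1\subseteq\dots\subseteq C^h)$ in which $C^d$ is a $d$-box and $g\equiv b$ on $C^1$. We maintain a product distribution $\mu$ and a list of cells whose first members partition $X$. Put
\[ \gamma=\frac1{8hp},\qquad\beta=\frac{\gamma^2}{4k},\qquad\theta_d=\frac{\beta^{d-2}}4\quad(2\le d\le h+1),\qquad\lambda=\theta_{h+1}, \]
and $\theta_1=1-\sum_{d=2}^{h+1}\theta_d\ge\frac12$. The sequence $\theta_1,\dots,\theta_{h+1}$ is decreasing. Define
\[ \phi(C)=\prod_{d=1}^h\mu(C^d)^{\theta_d},\qquad\Phi_b=\sum_{C\text{ of colour }b}\phi(C). \]
Since $\phi(C)\ge\mu(C^1)$, we always have $\Phi_b\ge\mu(g=b)$. Call a cell of colour $b$ \emph{loose} if $\phi(C)>0$ and $\mu(g=b\mid C^h)<\frac78$.

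The distribution is found by the following procedure, which involves no communication.

\begin{mdframed}
\begin{enumerate}
\item Let $\mu=\nu$. For each leaf $S$ of the $k$-bit protocol at the root of the hierarchy, create the cell $(S,X,\dots,X)$.
\item If $\min\{\Phi_0,\Phi_1\}<\eta$, then output $\mu$ and \textbf{halt}.
\item Choose $b$ with $\mu(g=b)\le\frac12$. Let $\pi(C)=\phi(C)/\Phi_b$ on the cells of colour $b$.
\item If the loose cells have $\pi$-measure at least $\frac18$, then split every loose cell of colour $b$ as in \S\ref{pt:split} and go to Step~2.
\item Otherwise reweight $\mu$ as in \S\ref{pt:weight} and go to Step~2.
\end{enumerate}
\end{mdframed}

\pt{A loose cell $C$ splits into at most $2^k$ cells of total potential at most $(1-k\lambda)\phi(C)$.}\label{pt:split}
We have $\mu(g=b\mid C^1)=1$, so for some $d<h$ the expectations of $g$ under $\mu|C^d$ and $\mu|C^{d+1}$ differ by at least $1/(8h)$. Both distributions are products over the blocks of $\mathcal P_d$. Exchange their factors one at a time. The exchange at some block $A$ changes the expectation by at least $\gamma$. By averaging over the inputs outside $A$, there is an $A$-slice $f$ such that the expectations of $f(x_A)$ under $\mu|C^d$ and $\mu|C^{d+1}$ differ by at least $\gamma$.

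If $A$ is an inner node, partition $X$ according to the leaf that $x_A$ reaches in the protocol for $f$. If $A$ is a singleton, partition $X$ according to $f(x_A)$. In both cases there are at most $2^k$ parts, each part $U$ is a $(d+1)$-box, and $f$ is constant on it. Replace $C$ by the cells
\[ C_U=(C^1\cap U,\dots,C^{d+1}\cap U,\,C^{d+2},\dots,C^h). \]

The distributions $P_j(U)=\mu(U\mid C^j)$ satisfy $\Delta(P_d,P_{d+1})\ge\gamma$. Put $\vartheta=\sum_{j=d+2}^{h+1}\theta_j\le2\beta\theta_{d+1}$. Apply Claim~\ref{c:holder} to $P_1,\dots,P_{d+1}$ and the uniform distribution on the parts, the latter with weight $\vartheta$:
\[ \sum_U\frac{\phi(C_U)}{\phi(C)}=\sum_U\prod_{j=1}^{d+1}P_j(U)^{\theta_j}\le2^{k\vartheta}\bigl(1-\gamma^2\theta_{d+1}\bigr)\le e^{-\gamma^2\theta_{d+1}/2}. \]
The last step uses $k\vartheta\le\gamma^2\theta_{d+1}/2$. Finally, $\gamma^2\theta_{d+1}/2\ge\gamma^2\theta_h/2=2k\lambda$, and $e^{-2k\lambda}\le1-k\lambda$ because $2k\lambda\le1$.

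It follows that Step~4 multiplies $\Phi_0\Phi_1$ by at most $1-k\lambda/8$.

\pt{Step~5 can multiply $\Phi_0\Phi_1$ by at most $(1-\delta/4)^2$, where $\delta=\lambda\eps^2$.}\label{pt:weight}
Let $W$ be the support of $\pi$. In Step~5 we have
\[ \E_{C\sim\pi}\mu(g=b\mid C^h)\ge\bigl(\tfrac78\bigr)^2>\mu(g=b)+\tfrac14 . \]
So Lemma~\ref{l:mix} applies to the product distributions $\mu|C^h$, and gives a player $i$ and a channel $M$. Let $P$ be the law of $M(x_i)$ under $\mu$, and let $P_{C,d}$ be its law under $\mu|C^d$. Then $\E_{C\sim\pi}\Delta(P_{C,h},P)\ge\eps$.

For an output $\sigma$ with $P(\sigma)>0$, put
\[ \mu^\sigma(x)=\mu(x)\cdot\Pr[M(x_i)=\sigma]/P(\sigma). \]
This is a product distribution that differs from $\mu$ only in the $i$-th factor. Denote its potentials by $\phi^\sigma$ and $\Phi^\sigma$. A cell of potential $0$ keeps potential $0$. For any other cell, of either colour, $\mu^\sigma(C^d)=\mu(C^d)P_{C,d}(\sigma)/P(\sigma)$. By Claim~\ref{c:holder},
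\[ \E_{\sigma\sim P}\frac{\phi^\sigma(C)}{\phi(C)}=\sum_\sigma P(\sigma)^\lambda\prod_{d=1}^hP_{C,d}(\sigma)^{\theta_d}\le1-\lambda\,\Delta(P_{C,h},P)^2 . \]
Summing over the cells, we get $\E\Phi_b^\sigma\le(1-\delta)\Phi_b$ and $\E\Phi_{1-b}^\sigma\le\Phi_{1-b}$. By Cauchy--Schwarz, the variable
\[ \rho(\sigma)=\sqrt{\Phi_0^\sigma\Phi_1^\sigma/(\Phi_0\Phi_1)} \]
has expectation at most $1-\delta/2$. By Markov's inequality, $\rho\le1-\delta/4$ with probability at least $\delta/4$. As $M$ has at most $2|W|^t$ outputs, some $\sigma$ satisfies both $\rho(\sigma)\le1-\delta/4$ and $P(\sigma)\ge\delta/(8|W|^t)$.

Replace $\mu$ by this $\mu^\sigma$. The factor $\mu_i$ grows pointwise at most $8|W|^t/\delta$ times.

\pt{The total reweighting is small.}
Initially $\Phi_0\Phi_1\le4^k$, and Steps~4 and~5 are only executed while $\Phi_0\Phi_1\ge\eta^2$. Put $L=\ln(4^k/\eta^2)\in O(khp)$. Step~4 is executed at most $9L/(k\lambda)$ times, so there are never more than $2^{k+9L/\lambda}\le2^{10L/\lambda}$ cells. Step~5 is executed at most $3L/\delta$ times. Thus the procedure halts, and we may take
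\[ T=\frac{3L}\delta\Bigl(\frac{10Lt}\lambda+\log\frac8\delta\Bigr). \]
Each of $L/\delta$, $L/\lambda$ and $t$ is at most $2^{O(h^2)}k^h$.
\end{proof}

\subsection{From distributions to protocols}\label{ss:protocol}

In a low-rank matrix, an almost monochromatic rectangle contains a large monochromatic one (Gavinsky and Lovett~\cite{GL}), and large monochromatic rectangles give a protocol (Nisan and Wigderson~\cite{NW}). We follow this plan for tensors. The second step needs a measure of progress that a \emph{single} player can decrease, and we use a Euclidean norm in place of the rank.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume that $g$ is not constant, and let $g_b$ be the indicator of $g=b$.

\pt{The inputs embed in dimension $r$.}
Let $V_A$ be the span of the $A$-slices of $g_b$. At the root it has dimension $1$. Let $I$ be a child of $A$, and choose a basis of $V_A$ that consists of slices. Each of them is a matrix of rank at most $2^k$ with rows indexed by $X_I$, and their columns together span $V_I$. So $\dim V_I\le2^k\dim V_A$. Consequently, the matrix of $g_b$ with rows $X_i$ and columns $X_{[p]\setminus\{i\}}$ has rank at most $r$. After identifying inputs with equal rows, we may assume $|X_i|\le2^r$.

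Among the rows of this matrix choose a basis of maximal volume, and let $v_i^b(x_i)$ be the coefficient vector of the row $x_i$. By Cramer's rule its entries lie in $[-1,1]$, so $\|v_i^b(x_i)\|^2\le r$. Expanding one argument at a time, we get
\[ g_b(x)=\bigl\langle G_b,\ v_1^b(x_1)\otimes\dots\otimes v_p^b(x_p)\bigr\rangle , \]
where $G_b$ is the restriction of $g_b$ to the basis inputs. In particular, $\|G_b\|^2\le r^p$.

For a box $Y$, let $\Theta_b(Y)$ be the squared norm of the orthogonal projection of $G_b$ onto $\bigotimes_i\operatorname{span}v_i^b(Y_i)$. It is at most $r^p$ and does not increase when $Y$ shrinks. It equals $0$ if $g$ omits the value $b$ on $Y$, and otherwise it is at least $r^{-p}$ by Cauchy--Schwarz.

\pt{Every non-empty box $Z$ contains a monochromatic box $Y'$ with $|Y_i'|\ge2^{-T-1}|Z_i|$ for all $i$.}\label{pt:mono}
Apply Lemma~\ref{l:cells} to the uniform distribution on $Z$, obtaining $\mu$ and $b$. For each $i$ choose a subspace $U_i$ that maximises
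\[ \mu_i(v_i^b\in U_i)-\dim U_i/(2r). \]
Comparison with the whole space gives $\mu_i(v_i^b\in U_i)\ge\frac12$. Comparison with a hyperplane $H$ of $U_i$ gives $\mu_i(v_i^b\in U_i\setminus H)\ge1/(2r)$.

Suppose that the multilinear form $G_b$ does not vanish on $U_1\times\dots\times U_p$. Sample $x_1,\dots,x_p$ from $\mu$ and substitute the vectors $v_i^b(x_i)$ in turn. At each step, with probability at least $1/(2r)$, the form stays non-zero on the remaining subspaces. Then $\mu(g=b)\ge\eta$, a contradiction.

So $g$ omits $b$ on the product of the sets $Y_i'=\{x_i\in Z_i:v_i^b(x_i)\in U_i\}$. They have the required size because $\frac12\le\mu_i(Y_i')\le2^T|Y_i'|/|Z_i|$.

\pt{One side of a monochromatic box makes progress.}\label{pt:side}
Fix a box $Y$ on which $g$ is not constant. Call a subset of $Y_i$ \emph{useful} if replacing $Y_i$ by it multiplies $\Theta_0(Y)\Theta_1(Y)$ by at most $1-1/p$. Let $g$ omit $b$ on a box $Y'\subseteq Y$. We show that some $Y_i'$ is useful.

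Let $G$ be the projection of $G_b$ that defines $\Theta_b(Y)$, and let $\Pi_i$ project the $i$-th tensor factor onto $\operatorname{span}v_i^b(Y_i')$. These orthogonal projections commute, and $\Pi_1\cdots\Pi_pG=0$. Therefore
\[ \|G\|^2\le\sum_i\|G-\Pi_iG\|^2=\sum_i\bigl(\|G\|^2-\|\Pi_iG\|^2\bigr), \]
and $\|\Pi_iG\|^2\le(1-1/p)\|G\|^2$ for some $i$. The left-hand side is the value of $\Theta_b$ after $Y_i$ is replaced by $Y_i'$.

\pt{Some $Y_i$ is covered by $\lceil2^{T+1}r\rceil$ useful sets.}\label{pt:cover}
Start with $Z=Y$. While $Z\ne\emptyset$, take $Y'\subseteq Z$ as in \S\ref{pt:mono}, pick a side $Y_i'$ that is useful for $Y$ by \S\ref{pt:side}, and remove it from $Z_i$. Each removal multiplies $|Z_i|$ by at most $1-2^{-T-1}$, and initially $|Z_i|\le2^r$. So the side that becomes empty is covered by at most $\lceil2^{T+1}r\rceil$ sets.

\pt{The protocol.}
The players start with $Y=X$. While $g$ is not constant on $Y$, the player given by \S\ref{pt:cover} names a useful set that contains his or her input, and this set replaces $Y_i$. A round costs $O(T+\log r)$ bits. Before every round $r^{-2p}\le\Theta_0(Y)\Theta_1(Y)\le r^{2p}$, so there are $O(p^2\log r)$ rounds. The total cost is
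\[ O\bigl(p^2kh\,(T+kh)\bigr)\le2^{O(h^2)}k^{3h+1}.\qedhere \]
\end{proof}

\subsection{Three players vs.\ two: a quadratic gap}

\begin{theorem}\label{t:gap}
For every $q\ge2$ there is a total Boolean function $g(x,y,z)$ with $D(g)\in\Omega(q^2\log q)$ that has complexity $O(q\log q)$ under each bipartition of the players.
\end{theorem}

A DNF is \emph{unambiguous} if no input satisfies two of its terms. We use Pabbaraju's sharp form of a theorem of Balodis et al.~\cite{BBGJK}.

\begin{fact}[\cite{Pab}]\label{f:dnf}
For every $q\ge2$ there are an unambiguous DNF $\varphi$ of width $O(q)$ on $n=q^2$ variables and an input $w\in\varphi^{-1}(0)$ such that $\Omega(q^2)$ bits of $w$ must be fixed in order to force $\varphi=0$.
\end{fact}

We give each pair of players its own copy of the input of $\varphi$, and ask for a common term. The three-copy construction is that of Ben-David, Hatami and Tal~\cite{BHT}. The lower bound adapts the two-party lifting argument of~\cite{GLMWZ,Goo}.

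\begin{proof}[Proof of Theorem~\ref{t:gap}]
Put $B=\lceil24+12\log(6n)\rceil$. For each $j\in[n]$ and each pair of players, each member of the pair holds a vector in $\{0,1\}^B$. The inner product of these two vectors modulo $2$ is the $j$-th bit of the pair's \emph{string}. Let $g=1$ if some term of $\varphi$ is satisfied by all three strings.

\pt{Every bipartition is easy.}
The merged pair knows its string, which satisfies at most one term. If there is no such term, the answer is $0$. Otherwise the pair sends the term together with its own vectors at the indices of the term, and the third player announces the answer. This costs $O(q\log q)$ bits.

\pt{Some leaf is spread outside few indices.}
Write an input as $\xi=(\xi_1,\dots,\xi_n)$ with $\xi_j\in\{0,1\}^{6B}$. The inputs whose three strings equal $w$ form a set $E=\prod_jE_j$ with $|E_j|\ge2^{6B}/64$, and $g\equiv0$ on $E$. Some leaf $Y$ of an optimal three-party protocol contains at least a $2^{-D(g)}$ fraction of $E$. Let $\xi$ be uniform on $Y\cap E$. Take a largest set $S\subseteq[n]$, possibly empty, for which some value $\alpha$ has
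\[ \Pr[\xi_S=\alpha]\ge\prod_{j\in S}\frac{2^{B/4}}{|E_j|}. \]
The left-hand side is at most $2^{D(g)}/\prod_{j\in S}|E_j|$, so $D(g)\ge B|S|/4$.

Condition on $\xi_S=\alpha$ and put $\kappa=64\cdot2^{B/4}$. By maximality, for every $J\subseteq[n]\setminus S$ each value of $\xi_J$ has probability at most $(\kappa2^{-6B})^{|J|}$. Hence any $B|J|$ bits of $\xi_J$ take each value with probability at most $(\kappa2^{-B})^{|J|}$.

\pt{The bits $w_S$ force $\varphi=0$.}
Sample the three players' inputs independently, each from its marginal in the conditioned distribution. The result lies in $Y$, and its three strings agree with $w$ on $S$.

Consider the parity of any $m\ge1$ of the remaining bits of the strings. One pair owns at least $m/3$ of these bits; let $J$ be their indices. Fix the input of the third player. Then each of the other chosen bits depends on only one member of the pair. So the bias of the parity has the form
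\[ \Bigl|\sum_{u,v\in\{0,1\}^{B|J|}}\sigma(u)\sigma'(v)(-1)^{\langle u,v\rangle}\Bigr|, \]
where $|\sigma|$ and $|\sigma'|$ are bounded pointwise by the laws of the two members' vectors. In particular, $\|\sigma\|_2^2$ and $\|\sigma'\|_2^2$ are at most $(\kappa2^{-B})^{|J|}$. The Hadamard matrix has norm $2^{B|J|/2}$, so the bias is at most
\[ (\kappa2^{-B/2})^{|J|}\le(6n)^{-3|J|}\le(6n)^{-m}. \]

The biases of all non-empty parities sum to at most $(1+\frac1{6n})^{3n}-1<1$. By Fourier inversion, the remaining bits take every possible value. Thus, for every $w'$ that agrees with $w$ on $S$, some input in $Y$ has all three strings equal to $w'$. As $g\equiv0$ on $Y$, we get $\varphi(w')=0$. By Fact~\ref{f:dnf}, $|S|\in\Omega(q^2)$, and the theorem follows.
\end{proof}

\section{Conclusions}

For total functions and a fixed number of deterministic players, super-poly-logarithmic hardness is always visible across some bipartition of the players. By~\cite{DKW}, this fails for relations and for randomised or non-deterministic protocols. Three quantitative questions remain.
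\begin{itemize}
\item What is the optimal exponent for three interacting players? It lies between $2$ and $7$, whereas the optimal exponent in Corollary~\ref{c:listen} is $3$.
\item Can the exponent in Corollary~\ref{c:main}(ii) be made independent of $p$? Lemmas~\ref{l:mix} and~\ref{l:cells} both lose a factor polynomial in $k$ at every level of the hierarchy.
\item Is Theorem~\ref{t:search} tight when $k$ grows but is much smaller than $\ell$, or does $O(k^2\ell+\ell^2)$ suffice?
\end{itemize}

\end{document}
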